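\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\cD}{\mathcal{D}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

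\begin{document}
\title[Regular boundary points in double divergence form]
{Regular boundary points for elliptic equations in double divergence form: a reduction to divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of H.~Dong, D.~Kim, and S.~Kim: an elliptic operator in double divergence form whose leading coefficients have Dini mean oscillation has the same regular boundary points as the Laplacian.
We show that dividing the unknown by a fixed positive function turns the equation into one in divergence form, with continuous coefficients and no lower-order terms.
The classical theory then applies in every dimension $d\ge2$.
The reduction rests on a single Fourier multiplier estimate.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded domain.
With repeated indices summed, let
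\[
L^*u=D_{ij}(a^{ij}u)-D_i(b^iu)+cu
\]
be the formal adjoint of $Lv=a^{ij}D_{ij}v+b^iD_iv+cv$.
Here $\bA=(a^{ij})$ is a symmetric, uniformly elliptic matrix of Dini mean oscillation, $\vb=(b^i)\in L^p$ and $c\in L^{p/2}$ with $p>d$, and $c\le0$.
We are concerned with the problem
\begin{equation}\label{eq_dirichlet}
L^*u=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega .
\end{equation}

Dong, Kim, and Kim \cite{DKK} proved that $L^*$ and the Laplacian have the same regular boundary points.
They deduced that \eqref{eq_dirichlet} is uniquely solvable for continuous $f$ when all boundary points are regular.
We reprove both statements under the same hypotheses.

Constants need not solve $L^*u=0$, the maximum principle fails, and solutions need not have weak derivatives.
In \cite{DKK} these obstacles are met by building a potential theory for $L^*$, with its own capacitary measures, and proving a Wiener test separately for $d\ge3$ and $d=2$.
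That proof draws on the continuity of solutions \cite{DK17,DEK18}, the Harnack inequality \cite{GK24}, and two-sided bounds for the Green function \cite{DKK25a,DKK25b}.

We instead remove the obstacles by a change of unknown.
Suppose that $c=0$ and that $W>0$ solves $L^*W=0$.
The field $\dv(\bA W)-\vb W$ is divergence free, so it equals $-\dv\bH$ for a skew-symmetric matrix $\bH$, and
\begin{equation}\label{eq_idea}
L^*(Ww)=\dv\big((W\bA+\bH)Dw\big).
\end{equation}
The difficulty is that $\bH$ is a singular integral of $W\bA$, so continuity of $W$ and $\bA$ does not make it bounded.
We show that the parts of $W$ and $\bH$ at frequency $1/t$ are controlled by the mean oscillation of $\bA$ at scale $t$ (Lemma~\ref{lem_key}).
Under the Dini condition, this one estimate gives the existence, continuity, and positivity of $W$, as well as the continuity of $\bH$.
Apart from standard facts found in \cite{GT}, we then need only the classical Perron method and Wiener test for divergence form equations with bounded coefficients.
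None of the results on $L^*$ mentioned above is used.

Wiener's test was carried over to divergence form by Littman, Stampacchia, and Weinberger \cite{LSW63}, and to nonsymmetric matrices by Gr\"uter and Widman \cite{GW82}; versions covering all $d\ge2$ are in \cite{HKM,KM94}.
In non-divergence form, the regular points agree with those of the Laplacian under Dini continuity \cite{Krylov67} and under Dini mean oscillation \cite{DKK25a,DKK25b}, but not under continuity alone \cite{Miller}.
Sj\"ogren \cite{Sjogren73,Sjogren75} treated \eqref{eq_dirichlet} in smooth domains.
Recent related work includes a direct proof of the Harnack inequality for $L^*$ without lower-order terms \cite{DKL26} and a short proof of Wiener's test for the Laplacian \cite{Kim26}.

Several ideas below are borrowed.
Quotients $u/W$ are the normalized adjoint solutions of Bauman \cite{Bauman84}, and they also give the comparison principle in \cite{DKK}.
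Passing to divergence form by means of $W$ and $\bH$ is a device from periodic homogenization, used by Avellaneda and Lin \cite{AL89} for more regular coefficients; see \cite[Section~3.1]{BLL18} and \cite{JZ23} for operators with drift.
We eliminate $c$ by the substitution used in \cite[Section~3.1]{DKK25a}, and we freeze $\bA$ at its averages as in \cite{DK17}.
Lemma~\ref{lem_key} amounts to an estimate in the Besov space $B^0_{\infty,1}$, whose multipliers were applied to elliptic regularity by Koch and Sickel \cite{KS02}.
What appears to be new is that $\bH$ is continuous under Dini mean oscillation, and that this settles the question of boundary regularity.

Section~\ref{sec_main} states the hypotheses and results, and Section~\ref{sec_prelim} collects definitions and classical facts.
The reduction is carried out in Section~\ref{sec_red} and applied in Section~\ref{sec_reg}.

\section{Main Results}\label{sec_main}
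Write $B_r=B_r(0)$.
Choose $R_0$ with $\Omega\subset B_{R_0}$, and put $\mathcal B=B_{4R_0}$ and $\mathcal B'=B_{2R_0}$.

\begin{condition}\label{cond1}
The matrix $\bA$ is measurable and symmetric, and for some $\lambda\in(0,1]$ its eigenvalues lie in $[\lambda,\lambda^{-1}]$ at every point.
For some $p\in(d,\infty)$ we have $\vb\in L^p(\mathcal B)$ and $c\in L^{p/2}(\mathcal B)$. Moreover, $c\le0$.
\end{condition}

\begin{condition}\label{cond2}
We have $\int_0^1\omega_{\bA}(t)\,dt/t<\infty$, where
\[
\omega_{\bA}(t)=\sup_{x\in\mathcal B}\fint_{\mathcal B\cap B_t(x)}\Big|\bA-\fint_{\mathcal B\cap B_t(x)}\bA\Big| .
\]
\end{condition}

By Condition~\ref{cond2}, the averages of $\bA$ over $B_{2^{-k}}(x)$ converge locally uniformly in $\mathcal B$, so we may take $\bA$ continuous there.
The first two theorems are the main results of \cite{DKK}.

\begin{main}\label{thm1}
Under Conditions \ref{cond1} and \ref{cond2}, a point of $\partial\Omega$ is regular for $L^*$ (Definition~\ref{def_perron}) exactly when it is regular for the Laplacian.
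\end{main}

\begin{main}\label{thm2}
Under Conditions \ref{cond1} and \ref{cond2}, suppose that every point of $\partial\Omega$ is regular for the Laplacian.
Then \eqref{eq_dirichlet} has exactly one solution $u\in C(\overline\Omega)$ for each $f\in C(\partial\Omega)$.
\end{main}

We derive both from the following reduction.

\begin{main}\label{thm3}
Under Conditions \ref{cond1} and \ref{cond2}, there are a positive function $h$ and a uniformly elliptic, possibly nonsymmetric, matrix $\bM$, both continuous on $\overline{\mathcal B'}$, with the following property.
For every open set $\cD\subset\mathcal B'$, a function $u\in C(\cD)$ solves $L^*u=0$ if and only if $w=u/h$ belongs to $W^{1,2}_{\rm loc}(\cD)$ and solves $\dv(\bM Dw)=0$.
\end{main}

\section{Preliminary}\label{sec_prelim}
\subsection{Solutions and the Perron method}
A \emph{solution} of $L^*u=0$ in an open set $\cD$ is a function $u\in C(\cD)$ with $\int uL\eta=0$ for all $\eta\in C_c^\infty(\cD)$.
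Since $p>d$, on any ball we have the compact embeddings
\begin{equation}\label{eq_embed}
W^{2,p/2}(B)\subset W^{1,p}(B)\subset C(\overline B),\qquad W^{2,p}(B)\subset C^1(\overline B).
\end{equation}
Hence $W^{2,p/2}(B)$ is an algebra, is preserved by composition with $C^2$ functions, and is mapped boundedly into $L^{p/2}(B)$ by $L$.
By mollification, every $\eta\in W^{2,p/2}$ with compact support in $\cD$ is an admissible test function.

For an operator $P=\dv(\bM D\,\cdot)$, a \emph{solution} means a continuous weak solution in $W^{1,2}_{\rm loc}$.

The next definition is that of \cite{DKK}, and we apply it to both $L^*$ and $P$.
For a ball $B\Subset\Omega$, it uses the harmonic measures $\omega_B^x$.
These are the positive measures such that $x\mapsto\int f\,d\omega_B^x$ is the unique solution in $B$ that takes the boundary values $f\in C(\partial B)$ continuously.
They exist for $P$ by Theorem~\ref{thm_classical} below.
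For $L^*$ they are obtained in Section~\ref{sec_reg} and are not needed earlier.

\begin{definition}\label{def_perron}
A \emph{supersolution} in $\Omega$ is a lower semicontinuous function $v:\Omega\to(-\infty,\infty]$, not identically $\infty$, such that
\begin{equation}\label{eq_mean}
v(x)\ge\int_{\partial B}v\,d\omega_B^x\qquad\text{for all balls }B\Subset\Omega\text{ and all }x\in B.
\end{equation}
For $f\in C(\partial\Omega)$, let $\overline H_f$ be the infimum of the supersolutions $v$ satisfying $\liminf_{x\to y}v(x)\ge f(y)$ at each $y\in\partial\Omega$, and let $\underline H_f=-\overline H_{-f}$.
We call $x_0\in\partial\Omega$ \emph{regular} if $\overline H_f(x)$ and $\underline H_f(x)$ tend to $f(x_0)$ as $x\to x_0$, for every $f\in C(\partial\Omega)$.
\end{definition}

\subsection{Equations in divergence form}
We quote the following classical facts.

\begin{theorem}\label{thm_classical}
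Let $\bM$ be a measurable matrix, not necessarily symmetric, that is locally bounded and locally uniformly elliptic in an open set $U\subset\bR^d$, $d\ge2$.
Let $P=\dv(\bM D\,\cdot)$.
\begin{enumerate}
\item[(a)] A solution in a connected open set that attains its maximum or its minimum there is constant.
\item[(b)] For a ball $B\Subset U$ and $f\in C(\partial B)$, there is a unique $w\in C(\overline B)$ that solves $Pw=0$ in $B$ and equals $f$ on $\partial B$.
\item[(c)] If $\Omega\Subset U$ and $f\in C(\partial\Omega)$, then $\overline H_f$ is a solution in $\Omega$.
A point $x_0\in\partial\Omega$ is regular for $P$ if and only if
\[
\int_0^1 t^{1-d}\capacity\big(\overline{B_t(x_0)}\setminus\Omega,\,B_{2t}(x_0)\big)\,dt=\infty ,
\]
where $\capacity$ is the condenser capacity of the Dirichlet integral.
In particular, $P$ and the Laplacian have the same regular points.
\end{enumerate}
\end{theorem}

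Parts (a) and (b) are \cite[Theorems 8.19 and 8.30]{GT}.
For (c), set $\bM=\mathbf I$ outside a neighborhood of $\overline\Omega$, and see \cite[Theorem~6.18 and Chapter~9]{HKM} and \cite[Theorem~1.1]{KM94}.

\begin{remark}
In \cite{HKM}, condition \eqref{eq_mean} is replaced by a comparison property: if $\cD\Subset\Omega$ is open, $w\in C(\overline\cD)$ is a solution in $\cD$, and $w\le v$ on $\partial\cD$, then $w\le v$ in $\cD$.
The two are equivalent.
Comparison gives \eqref{eq_mean}, because $v|_{\partial B}$ is an increasing limit of continuous functions.
Conversely, assume \eqref{eq_mean}, and suppose that $v-w$ has a negative minimum $m$ on $\overline\cD$.
Let $x\in\cD$ be a minimum point with largest first coordinate, and let $B\Subset\cD$ be centered at $x$.
There is $f\in C(\partial B)$ with $m\le f\le v-w$ and $f\not\equiv m$.
Then \eqref{eq_mean} and (a) give $m\ge\int f\,d\omega_B^x>m$, a contradiction.
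\end{remark}

\subsection{The operator $L$ in a ball}
For a ball $B$, put $X_q=W^{2,q}(B)\cap W^{1,q}_0(B)$.

\begin{lemma}\label{lem_ball}
Suppose that Condition~\ref{cond1} holds on $B$ and that $\bA\in C(\overline B)$.
\begin{enumerate}
\item[(a)] The operator $L_0=L-c$ is an isomorphism from $X_p$ onto $L^p(B)$.
\item[(b)] There is $V\in W^{2,p/2}(B)$ with $LV=0$ in $B$ and $V>0$ on $\overline B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~9.15]{GT}, $a^{ij}D_{ij}:X_q\to L^q$ is an isomorphism for $1<q<\infty$.
By \eqref{eq_embed}, $L_0$ is a compact perturbation of it for $q=p$ and $q=p/2$, and so is $L$ for $q=p/2$.
All three operators are therefore Fredholm of index zero.
Aleksandrov's maximum principle \cite[Theorem~9.1]{GT} gives
\begin{equation}\label{eq_max}
L_0v\ge0\ \Longrightarrow\ v\le0
\end{equation}
for $v\in X_p$, which proves (a).
The range of $L_0:X_{p/2}\to L^{p/2}$ is closed and contains $L^p$, so this map is also an isomorphism.
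Truncating $L_0v$ then extends \eqref{eq_max} to $v\in X_{p/2}$.

If $v\in X_{p/2}$ and $Lv\ge0$, then $v_+^3\in X_{p/2}$ and
\[
L_0(v_+^3)\ge3v_+^2L_0v\ge-3cv_+^3\ge0,
\]
so $v\le0$.
Thus $L$ also satisfies \eqref{eq_max} on $X_{p/2}$, and it is an isomorphism onto $L^{p/2}$.
Choose $v,\phi\in X_{p/2}$ with $Lv=L_0\phi=-c$, and set $V=1+v$.
Then $LV=0$, $e^\phi-V\in X_{p/2}$, and $L(e^\phi-V)=e^\phi\bA D\phi\cdot D\phi\ge0$.
Hence $V\ge e^\phi>0$.
\end{proof}

\section{Reduction to divergence form}\label{sec_red}
Until Section~\ref{sec_proof3}, we consider operators with $c=0$, $\vb\in L^p_{\rm loc}$, and $\bA$ continuous and symmetric with eigenvalues in $[\lambda,\lambda^{-1}]$.

\subsection{The change of unknown}
\begin{definition}
A \emph{reducing pair} for $L$ in an open set $U$ consists of a continuous function $W$ and a continuous skew-symmetric matrix $\bH$ such that $\bM=W\bA+\bH$ satisfies, in the sense of distributions,
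\begin{equation}\label{eq_pair}
D_jM^{ij}=b^iW\quad\text{in }U,\qquad i=1,\dots,d.
\end{equation}
\end{definition}

\begin{lemma}\label{lem_change}
Let $(W,\bH)$ be a reducing pair in $U$ with $W>0$, and let $\cD\subset U$ be open.
Then $u$ solves $L^*u=0$ in $\cD$ if and only if $u/W$ solves $\dv(\bM Dw)=0$ in $\cD$.
\end{lemma}

\begin{proof}
Since $\bM\xi\cdot\xi=W\bA\xi\cdot\xi$, Theorem~\ref{thm_classical} applies to $\bM$.
For smooth $w$ and $\eta\in C_c^\infty(\cD)$, test \eqref{eq_pair} with $wD_i\eta$.
As $H^{ij}D_{ij}\eta=0$, we obtain the weak form of \eqref{eq_idea}:
\[
\int Ww\,L\eta=-\int\bM Dw\cdot D\eta .
\]
Because $\vb\in L^2_{\rm loc}$, this extends to all $w\in W^{1,2}_{\rm loc}(\cD)$.
The ``if'' part follows.

Conversely, let $L^*u=0$ in $\cD$, and let $B\Subset\cD$ be a ball.
Let $w\in C(\overline B)$ solve $\dv(\bM Dw)=0$ in $B$ with $w=u/W$ on $\partial B$.
Then $z=u-Ww\in C(\overline B)$ solves $L^*z=0$ in $B$ and vanishes on $\partial B$.
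It suffices to show that $z=0$.

By Lemma~\ref{lem_ball}(a), there is $v\in X_p\subset C^1(\overline B)$ with $Lv=z$.
Let $S_\delta=\{x\in B:\dist(x,\partial B)<\delta\}$, and take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B\setminus S_\delta$, and $\abs{D^k\zeta}\le C\delta^{-k}$ for $k=1,2$.
On $S_\delta$ we have $\abs v\le C\delta$ and $\abs{Dv}\le C$.
Testing with $\zeta v$ gives
\[
\int_B\zeta z^2=-\int_{S_\delta}z\,(2\bA D\zeta\cdot Dv+vL\zeta)
\le C\sup_{S_\delta}\abs z\int_{S_\delta}(\delta^{-1}+\abs\vb)\le C\sup_{S_\delta}\abs z ,
\]
with $C$ independent of $\delta$.
Letting $\delta\to0$ yields $z=0$.
\end{proof}

\subsection{Periodic operators}
It remains to find a reducing pair with $W>0$, and it is convenient to do so on the torus.
Let $\bar\bA_{x,t}$ be the average of $\bA$ over $B_t(x)$, and set
\[
\theta(t)=\sup_{x\in\bR^d}\fint_{B_t(x)}\big(\abs{\bA-\bar\bA_{x,t}}+t\abs\vb\big),\qquad [L]=\int_0^1\theta(t)\,\frac{dt}t .
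\]
We call $L$ a \emph{periodic operator} if its coefficients are $2\pi$-periodic in each variable and $[L]<\infty$.
In this subsection, $C$ depends only on $d$ and $\lambda$.

For a periodic distribution $f$, let $\hat f(\xi)$, $\xi\in\mathbb Z^d$, be its Fourier coefficients, and let $\langle f\rangle=\hat f(0)$ be its mean.
Fix $\psi\in C_c^\infty((\frac12,1))$ with $\int_0^\infty\psi(s)\,ds/s=1$, and let $Q_t$ be the Fourier multiplier with symbol $\psi(t\abs\xi)$.
If $\int_0^1\norm{Q_tf}_\infty\,dt/t<\infty$, then $f$ is continuous and
\begin{equation}\label{eq_calderon}
f=\langle f\rangle+\int_0^1Q_tf\,\frac{dt}t .
\end{equation}
Indeed, the integral converges uniformly, and both sides have the same Fourier coefficients.

\begin{lemma}\label{lem_key}
Let $L$ be a periodic operator, and let $W\in L^\infty$ be periodic with $L^*W=0$ in the sense of distributions.
Put $J^i=D_j(a^{ij}W)-b^iW$, and let $Z$ be the periodic vector field of mean zero with $\Delta Z=J-\langle J\rangle$.
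Then
\[
\norm{Q_tW}_\infty+\norm{Q_tDZ}_\infty\le C\theta(t)\norm W_\infty,\qquad 0<t\le1 .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $t$.
Put $\bar\bA=\bar\bA_{x,t}$, $\bG=(\bA-\bar\bA)W$, and $g=\vb W$.
Since $\bA W=\bG+\bar\bA W$, the equations for $W$ and $Z$ give, for $\xi\ne0$,
\[
\hat W=-\frac{\hat\bG\xi\cdot\xi+\mathrm i\,\xi\cdot\hat g}{\bar\bA\xi\cdot\xi},\qquad
\widehat{D_kZ}=\frac{\xi_k}{\abs\xi^2}\big(\hat\bG\xi+\hat W\bar\bA\xi+\mathrm i\,\hat g\big).
\]
Thus, if $f$ is $W$ or an entry of $DZ$, then $\hat f=m_0(\xi)\hat\bG+m_1(\xi)\hat g$, where $m_j$ is smooth away from the origin and homogeneous of degree $-j$.
The derivatives of $m_j$ on $\{\frac12\le\abs\xi\le1\}$ have bounds depending only on their order, $d$, and $\lambda$.
Hence the inverse Fourier transform $K_j$ of $\psi(\abs\xi)m_j(\xi)$ on $\bR^d$ satisfies $\abs{K_j(z)}\le C(1+\abs z)^{-d-2}$, and
\[
Q_tf(x)=\int_{\bR^d}\big(K_0(z)\bG(x-tz)+tK_1(z)g(x-tz)\big)\,dz .
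\]
The weight $(1+\abs z)^{-d-2}$ is comparable to its average over $B_1(z)$, so Fubini's theorem gives
\begin{equation}\label{eq_kernel}
\abs{Q_tf(x)}\le C\norm W_\infty\int_{\bR^d}(1+\abs z)^{-d-2}\bigg(\fint_{B_t(x-tz)}\big(\abs{\bA-\bar\bA}+t\abs\vb\big)\bigg)dz .
\end{equation}
If $\abs{y-y'}\le t$, then $B_t(y)\cap B_t(y')$ contains a ball of radius $t/2$, whence $\abs{\bar\bA_{y,t}-\bar\bA_{y',t}}\le2^{d+1}\theta(t)$.
Joining $x$ to $x-tz$ in at most $1+\abs z$ such steps, we see that the inner average in \eqref{eq_kernel} is at most $C(1+\abs z)\theta(t)$.
As $(1+\abs z)^{-d-1}$ is integrable, the lemma follows.
\end{proof}

\begin{lemma}\label{lem_exist}
Every periodic operator has a reducing pair $(W,\bH)$ in $\bR^d$ such that $W$ is periodic, $W\ge0$, $\langle W\rangle=1$, $L^*W=0$, and
\begin{equation}\label{eq_small}
\norm{W-1}_\infty\le C[L]\,\norm W_\infty .
\end{equation}
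\end{lemma}

\begin{proof}
Let $L_\epsilon$ be obtained by mollifying the coefficients with a nonnegative kernel.
This preserves the ellipticity bounds and does not increase $\theta$.
For smooth periodic $\eta$, we have $L_\epsilon\eta\le0$ at a maximum point of $\eta$.
So the subspace of all such functions $L_\epsilon\eta$ misses the open convex cone of positive continuous functions on the torus.
By the Hahn--Banach theorem, it is annihilated by a nonzero positive measure.
By elliptic regularity, this measure has a smooth density $W_\epsilon\ge0$ with $L_\epsilon^*W_\epsilon=0$.
We normalize it by $\langle W_\epsilon\rangle=1$.

Then $\abs{\hat W_\epsilon}\le1$, and so $\norm{Q_tW_\epsilon}_\infty\le Ct^{-d}$.
In \eqref{eq_calderon}, use this bound for $t>\tau$ and Lemma~\ref{lem_key} for $t\le\tau$:
\[
\norm{W_\epsilon}_\infty\le1+C\tau^{-d}+C\norm{W_\epsilon}_\infty\int_0^\tau\theta(t)\,\frac{dt}t .
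\]
For a small $\tau$ independent of $\epsilon$, the last term can be absorbed.
Hence a sequence $W_{\epsilon_k}$ with $\epsilon_k\to0$ converges weak-$*$ in $L^\infty$ to a periodic function $W\ge0$ with $\langle W\rangle=1$.
The coefficients converge in $L^1_{\rm loc}$, so $L^*W=0$.

Now apply Lemma~\ref{lem_key} and \eqref{eq_calderon} to $W$ itself.
They show that $W$ and $DZ$ are continuous and that \eqref{eq_small} holds.
Since $\dv J=L^*W=0$, we have $\dv Z=0$.
With $e=\langle J\rangle$, define the continuous skew-symmetric matrix
\[
H^{ij}=D_iZ^j-D_jZ^i+\frac{x_ie^j-x_je^i}{d-1}.
\]
Then $D_jH^{ij}=-\Delta Z^i-e^i=-J^i$, which is \eqref{eq_pair}.
\end{proof}

\subsection{Localization and positivity}
Fix $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$.
Let $L$ be given on a ball $B=B_{4r}(x_0)$, with $\vb\in L^p(B)$.
Let $\omega(s)$ bound the mean oscillation of $\bA$ over all balls of radius $s$ contained in $B$.
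Define $L_{x_0,r}$ by extending periodically from $[-\pi,\pi)^d$ the coefficients
\[
\tilde\bA(y)=\bA(x_0)+\chi(y)\big(\bA(x_0+ry)-\bA(x_0)\big),\qquad
\tilde\vb(y)=r\chi(y)\vb(x_0+ry).
\]
The matrix $\tilde\bA$ is continuous and has the same ellipticity bounds as $\bA$.
If $L^*u=0$ in $B$, then $u(x_0+r\,\cdot)$ solves the adjoint equation of $L_{x_0,r}$ in $B_2$.
Moreover,
\begin{equation}\label{eq_local}
[L_{x_0,r}]\le C(d,p)\Big(\int_0^r\omega(s)\,\frac{ds}s+\osc_B\bA+r^{1-d/p}\norm\vb_{L^p(B)}\Big).
\end{equation}

To see this, consider a ball of radius $t\le\frac18$.
Either $\tilde\bA$ is constant on it, or after translation by a period it lies in $B_{13/4}$, where the formula for $\tilde\bA$ is valid.
Since $\chi$ varies by at most $Ct$ on the ball, the mean oscillation of $\tilde\bA$ over it is at most $2\omega(rt)+Ct\osc_B\bA$.
For $\frac18<t\le1$, the same bound is trivial.
By H\"older's inequality, the term involving $\tilde\vb$ is at most $C(rt)^{1-d/p}\norm\vb_{L^p(B)}$.
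Integrating against $dt/t$ gives \eqref{eq_local}.

\begin{proposition}\label{prop_positive}
The function $W$ of Lemma~\ref{lem_exist} is positive everywhere.
\end{proposition}

\begin{proof}
Suppose that $W(x_0)=0$.
By \eqref{eq_local} with $\omega=\theta$, we have $[L_{x_0,r}]\to0$ as $r\to0$.
Let $(W',\bH')$ be the pair that Lemma~\ref{lem_exist} provides for $L_{x_0,r}$.
For small $r$, \eqref{eq_small} gives $\norm{W'-1}_\infty\le\frac13\norm{W'}_\infty$, so that $\norm{W'}_\infty\le\frac32$ and $W'\ge\frac12$.

By Lemma~\ref{lem_change}, the function $W(x_0+r\,\cdot)/W'$ solves a divergence form equation in $B_2$.
It is nonnegative and vanishes at the origin, so it vanishes identically by Theorem~\ref{thm_classical}(a).
Thus the zero set of $W$ is open as well as closed, which contradicts $\langle W\rangle=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}\label{sec_proof3}
We return to the general operator $L$.
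After a dilation, we may assume that $R_0=1$, so that $\mathcal B=B_4$ and $\mathcal B'=B_2$.
Let $V$ be given by Lemma~\ref{lem_ball}(b) on $B_2$, and define
\[
\mathcal L=a^{ij}D_{ij}+\boldsymbol\beta\cdot D,\qquad
\boldsymbol\beta=\vb+\frac{2\bA DV}V\ \text{ in }B_2,\qquad \boldsymbol\beta=0\ \text{ elsewhere}.
\]
By \eqref{eq_embed}, $\boldsymbol\beta\in L^p$.
In $B_2$ we have $L(V\eta)=V\mathcal L\eta$.
Multiplication by $V$ is a bijection of the space of $W^{2,p/2}$ functions with compact support in $\cD$.
Therefore $L^*u=0$ in $\cD$ if and only if $\mathcal L^*(Vu)=0$ in $\cD$.

By Condition~\ref{cond2} and \eqref{eq_local}, the localization $\mathcal L_{0,1}$ is a periodic operator, and it coincides with $\mathcal L$ in $B_2$.
By Lemma~\ref{lem_exist} and Proposition~\ref{prop_positive}, it has a reducing pair $(W,\bH)$ in $\bR^d$ with $W>0$.
On $\overline{B_2}$, set
\[
h=W/V,\qquad \bM=W\bA+\bH .
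\]
Both are continuous, $h$ is positive, and $\bM\xi\cdot\xi\ge\lambda(\min W)\abs\xi^2$.
By Lemma~\ref{lem_change}, $\mathcal L^*(Vu)=0$ in $\cD$ if and only if $Vu/W=u/h$ solves $\dv(\bM Dw)=0$ in $\cD$.
\qed

\section{Regular boundary points}\label{sec_reg}
Let $h$ and $\bM$ be as in Theorem~\ref{thm3}, and let $P=\dv(\bM D\,\cdot)$.
Note that $\Omega\Subset\mathcal B'$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $B\Subset\Omega$ be a ball.
By Theorems~\ref{thm3} and~\ref{thm_classical}(b), the Dirichlet problem for $L^*$ in $B$ with continuous data has a unique solution in $C(\overline B)$.
In particular, it agrees with the solution constructed by duality in \cite{DKK}.
The harmonic measures of $L^*$ and $P$ are related by
\[
d\omega^x_{B,L^*}(y)=\frac{h(x)}{h(y)}\,d\omega^x_{B,P}(y).
\]
Hence $v$ is a supersolution for $L^*$ if and only if $v/h$ is one for $P$.
Since $h$ is positive and continuous on $\overline\Omega$, it follows that
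\begin{equation}\label{eq_perron}
\overline H^{L^*}_f=h\,\overline H^P_{f/h},\qquad \underline H^{L^*}_f=h\,\underline H^P_{f/h},\qquad f\in C(\partial\Omega).
\end{equation}
The map $f\mapsto f/h$ is a bijection of $C(\partial\Omega)$, so $L^*$ and $P$ have the same regular points.
By Theorem~\ref{thm_classical}(c), these are the regular points of the Laplacian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{eq_perron} and Theorems~\ref{thm_classical}(c) and~\ref{thm3}, the function $u=\overline H^{L^*}_f$ solves $L^*u=0$ in $\Omega$.
By Theorem~\ref{thm1}, it extends continuously to $\overline\Omega$ with boundary values $f$.
If $u'\in C(\overline\Omega)$ is another solution of \eqref{eq_dirichlet}, then $(u-u')/h$ solves $Pw=0$ in $\Omega$ and vanishes on $\partial\Omega$.
Theorem~\ref{thm_classical}(a) then gives $u=u'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL89}
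Avellaneda, Marco; Lin, Fang-Hua.
\textit{Compactness methods in the theory of homogenization. II. Equations in nondivergence form}.
Comm. Pure Appl. Math. \textbf{42} (1989), no. 2, 139--172.

\bibitem{Bauman84}
Bauman, Patricia.
\textit{Positive solutions of elliptic equations in nondivergence form and their adjoints}.
Ark. Mat. \textbf{22} (1984), no. 2, 153--173.

\bibitem{BLL18}
Blanc, Xavier; Le Bris, Claude; Lions, Pierre-Louis.
\textit{On correctors for linear elliptic homogenization in the presence of local defects}.
arXiv:1801.10335.

\bibitem{DEK18}
Dong, Hongjie; Escauriaza, Luis; Kim, Seick.
\textit{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: part II}.
Math. Ann. \textbf{370} (2018), no. 1-2, 447--489.

\bibitem{DKK}
Dong, Hongjie; Kim, Dong-ha; Kim, Seick.
\textit{Regular boundary points and the Dirichlet problem for elliptic equations in double divergence form}.
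arXiv:2505.03137.

\bibitem{DKK25a}
Dong, Hongjie; Kim, Dong-ha; Kim, Seick.
\textit{The Dirichlet problem for second-order elliptic equations in non-divergence form with continuous coefficients}.
Math. Ann. \textbf{392} (2025), no. 1, 573--618.

\bibitem{DKK25b}
Dong, Hongjie; Kim, Dong-ha; Kim, Seick.
\textit{The Dirichlet problem for second-order elliptic equations in non-divergence form with continuous coefficients: The two-dimensional case}.
arXiv:2504.00190.

\bibitem{DK17}
Dong, Hongjie; Kim, Seick.
\textit{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}.
Comm. Partial Differential Equations \textbf{42} (2017), no. 3, 417--435.

\bibitem{DKL26}
Dong, Hongjie; Kim, Seick; Lee, Sungjin.
\textit{Direct proofs of Harnack inequalities for elliptic and parabolic equations in double divergence form}.
arXiv:2612.16117.

\bibitem{GT}
Gilbarg, David; Trudinger, Neil S.
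\textit{Elliptic partial differential equations of second order}.
Reprint of the 1998 edition. Springer-Verlag, Berlin, 2001.

\bibitem{GW82}
Gr\"uter, Michael; Widman, Kjell-Ove.
\textit{The Green function for uniformly elliptic equations}.
Manuscripta Math. \textbf{37} (1982), no. 3, 303--342.

\bibitem{GK24}
Gy\"ongy, Istvan; Kim, Seick.
\textit{Harnack inequality for parabolic equations in double-divergence form with singular lower order coefficients}.
J. Differential Equations \textbf{412} (2024), 857--880.

\bibitem{HKM}
Heinonen, Juha; Kilpel\"ainen, Tero; Martio, Olli.
\textit{Nonlinear potential theory of degenerate elliptic equations}.
Dover Publications, Mineola, NY, 2006.

\bibitem{JZ23}
Jing, Wenjia; Zhang, Yiping.
\textit{On the periodic homogenization of elliptic equations in non-divergence form with large drifts}.
arXiv:2302.01157.

\bibitem{KM94}
Kilpel\"ainen, Tero; Mal\'y, Jan.
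\textit{The Wiener test and potential estimates for quasilinear elliptic equations}.
Acta Math. \textbf{172} (1994), no. 1, 137--161.

\bibitem{Kim26}
Kim, Seick.
\textit{The Wiener criterion and a boundary estimate for the Laplace equation}.
arXiv:2612.01150.

\bibitem{KS02}
Koch, Herbert; Sickel, Winfried.
\textit{Pointwise multipliers of Besov spaces of smoothness zero and spaces of continuous functions}.
Rev. Mat. Iberoam. \textbf{18} (2002), no. 3, 587--626.

\bibitem{Krylov67}
Krylov, N. V.
\textit{The first boundary value problem for elliptic equations of second order}. (Russian)
Differencial'nye Uravnenija \textbf{3} (1967), 315--326.

\bibitem{LSW63}
Littman, W.; Stampacchia, G.; Weinberger, H. F.
\textit{Regular points for elliptic equations with discontinuous coefficients}.
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{17} (1963), 43--77.

\bibitem{Miller}
Miller, Keith.
\textit{Nonequivalence of regular boundary points for the Laplace and nondivergence equations, even with continuous coefficients}.
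Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{24} (1970), 159--163.

\bibitem{Sjogren73}
Sj\"ogren, Peter.
\textit{On the adjoint of an elliptic linear differential operator and its potential theory}.
Ark. Mat. \textbf{11} (1973), 153--165.

\bibitem{Sjogren75}
Sj\"ogren, Peter.
\textit{Harmonic spaces associated with adjoints of linear elliptic operators}.
Ann. Inst. Fourier (Grenoble) \textbf{25} (1975), no. 3-4, 509--518.

\end{thebibliography}
\end{document}
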